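\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm}
\allowdisplaybreaks[2]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bl}{\bm{\lambda}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Water-Filling for Symmetric Multilevel Diversity Coding: The Rate Region, Its Faces, and an Optimal Achievability Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Yeung described the coding rate region of $L$-level symmetric multilevel diversity coding (SMDC) by a finite list of linear inequalities. They showed that, up to symmetry, the list has between $2^{L-1}$ and $L!$ members, and they asked whether the achievability of a rate tuple can be decided in polynomial time. We characterize the region by only $L$ inequalities, whose right-hand sides come from a water-filling recursion. This gives a test that uses $O(L)$ operations after sorting the rates, and we prove that the resulting $O(L\log L)$ complexity is optimal for algebraic computation trees. We also determine the facets for arbitrary source entropies and, when all entropies are positive, the number of faces of every dimension. In particular, there are $L^{L-1}$ extreme points and $\sum_{k=1}^L\binom{L}{k}(k-1)^{k-1}$ facets, and the number of facets up to symmetry is the sum of the first $L$ Catalan numbers. The characterization extends to distributed encoding of entropy-wise symmetric sources. Without that symmetry, we show that separate coding of the levels is suboptimal for every $L\geq4$.
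\end{abstract}

\section{Introduction}
Multilevel diversity coding goes back to Yeung \cite{yeung95}. In its symmetric form (SMDC), $L$ independent sources are encoded by $L$ encoders, and the outputs of any $\alpha$ encoders must determine the first $\alpha$ sources. The model describes storage and transmission with graded protection against erasures. It is closely related to priority encoding transmission \cite{pet}, and it has been used to approximate the Gaussian multiple description region \cite{tmd}.

The simplest strategy, \emph{superposition coding}, encodes each source separately. Roche, Yeung, and Hau \cite{ryh} proved that it minimizes the sum rate and that it attains the whole rate region for $L=3$. Yeung and Zhang \cite{yz} proved that it attains the whole region for every $L$. Jiang, Marukala, and Liu \cite{jml} reorganized that proof and extended it to an all-access encoder and to the secure model of \cite{secure}. A weaker form of security was studied in \cite{weak}. Xiao \emph{et al.} \cite{xiao} considered distributed encoders that observe correlated sources. They proved that separate coding of the levels is optimal for $L\leq3$, and for all $L$ under a symmetry condition on the entropies.

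The description of the region in \cite{yz} consists of uncountably many inequalities, each defined through linear programs. Guo and Yeung \cite{gy} solved these programs and extracted a finite irredundant list of inequalities. Their result is the starting point of this paper, and it leaves three difficulties. First, the list remains exponentially long after symmetry is used, and the existence of a polynomial-time achievability test is posed as a problem in \cite[Sec.~VII]{gy}. Second, the length of the reduced list is only bounded, between $2^{L-1}$ and $L!$, and the extreme points are not determined. Third, the irredundancy proof needs every source to have positive entropy, which excludes the secure model.

Our contributions are the following.
\begin{enumerate}
\item We characterize the region by $L$ explicit inequalities and give a rate allocation for every achievable tuple (Theorem~\ref{thm-main}). The converse is a short induction that uses neither linear programming nor the subset entropy inequality of \cite{yz}.
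\item We find the facets for arbitrary entropies (Theorem~\ref{thm-facets}). For positive entropies we count the faces of every dimension and list the extreme points (Theorem~\ref{thm-count}).
\item We show that checking achievability has complexity $\Theta(L\log L)$, and that $O(L)$ operations suffice for sorted rates (Theorem~\ref{thm-alg}). This answers the question in \cite{gy}.
\item We extend the characterization to the symmetric distributed problem of \cite{xiao} (Theorem~\ref{thm-dist}). We also show that the symmetry condition cannot be dropped for any $L\geq4$, even for the sum rate (Theorem~\ref{thm-counter}).
\end{enumerate}

Some ingredients come from earlier work. Alternating Fano's inequality with a form of Han's inequality \cite{han} is the method of \cite{ryh,yz}; what is new in our converse is the statement carried through the induction. Greedy allocations have been used for the all-access encoder \cite{jml} and in an erasure model with nested receivers \cite{nested}.

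Section~\ref{sec-form} states the problem and the known results. Section~\ref{sec-wf} proves the water-filling characterization, Section~\ref{sec-faces} treats the faces, and Section~\ref{sec-alg} treats complexity. Distributed encoding is the subject of Section~\ref{sec-dist}, and Section~\ref{sec-concl} concludes. Two longer proofs are given in the appendices.

\section{Problem Formulation and Existing Results}\label{sec-form}
\subsection{Problem Formulation}
Let $L\geq2$, $[m]=\{1,\dots,m\}$, $[0]=\emptyset$, and $\cL=[L]$. There are $L$ independent memoryless sources with finite alphabets and generic variables $X_1,\dots,X_L$. Write $H_\alpha=H(X_\alpha)$, and let $\bm X_\alpha$ be a block of $n$ symbols of source $\alpha$. Encoder $i$ maps $(\bm X_1,\dots,\bm X_L)$ to $W_i\in[M_i]$. For each nonempty $\cU\subseteq\cL$, a decoder estimates $\bm X_1,\dots,\bm X_{|\cU|}$ from $W_\cU=(W_i:i\in\cU)$.

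A nonnegative tuple $\bm R=(R_1,\dots,R_L)$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some code has $\frac1n\log M_i\leq R_i+\epsilon$ for all $i$ and error probability at most $\epsilon$ at every decoder. The set of achievable tuples is denoted by $\cR$. It is invariant under permutations of the coordinates.

\subsection{Existing Results}
Superposition coding achieves every tuple with $R_i\geq\sum_\alpha r_i^\alpha$ for all $i$, where $r_i^\alpha\geq0$ and
\begin{equation}\label{eq-sup}
\sum_{i\in\cU}r_i^\alpha\geq H_\alpha\quad\text{whenever }|\cU|=\alpha
\end{equation}
(see \cite{ryh,yz}). Call the set of these tuples $\cR_{\sup}$. Let
\[
\cQ_\alpha=\Big\{\bm r\geq\bm0:\sum_{i\in\cU}r_i\geq1\text{ whenever }|\cU|=\alpha\Big\}
\]
and $f_\alpha(\bl)=\min_{\bm r\in\cQ_\alpha}\bl\cdot\bm r$ for $\bl\geq\bm0$. Yeung and Zhang \cite{yz} proved that $\cR=\cR_{\sup}$ and that this region is defined by
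\begin{equation}\label{eq-yz}
\bl\cdot\bm R\geq\sum_{\alpha=1}^Lf_\alpha(\bl)H_\alpha,\qquad\bl\geq\bm0 .
\end{equation}

Guo and Yeung \cite{gy} computed $f_\alpha$ and showed that it suffices to take $\bl$ in a finite set $\cG_L$. This set consists of all permutations of the vectors $(\lambda_1,\dots,\lambda_\zeta,0,\dots,0)$ with $\lambda_\zeta=1$ and
\begin{equation}\label{eq-theta}
\lambda_j=\frac1{\theta_j}\sum_{i>j}\lambda_i,\quad \theta_j\in[\theta_{j+1}+1],\quad j<\zeta,
\end{equation}
where $\theta_\zeta=0$. As in \cite{gy}, $S_L=|\cG_L|$, and $S_L^0$ is the number of nonincreasing vectors in $\cG_L$. Of the results just quoted, our proofs use only $\cR_{\sup}\subseteq\cR$.

\section{The Water-Filling Characterization}\label{sec-wf}
By symmetry, assume that $0\leq R_1\leq\dots\leq R_L$. Put $T_m=R_1+\dots+R_m$, with $T_0=0$. Starting from $Z_0=y_0=0$, define for $\alpha=1,\dots,L$
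\begin{align}
Z_\alpha&=Z_{\alpha-1}+y_{\alpha-1}+H_\alpha,\label{eq-Z}\\
y_\alpha&=\max_{0\leq m<\alpha}\frac{Z_\alpha-T_m}{\alpha-m}.\label{eq-y}
\end{align}
We call $y_\alpha$ the $\alpha$th \emph{water level}. Let $m_\alpha$ be the largest maximizer in \eqref{eq-y}, and let $m_0=0$. Define the affine functions
\begin{align}
\ell_\alpha(m)&=Z_\alpha-(\alpha-m)y_\alpha,\label{eq-ell}\\
e_\alpha(m)&=\ell_\alpha(m)-\ell_{\alpha-1}(m)\nonumber\\
&=H_\alpha-(\alpha-m)(y_\alpha-y_{\alpha-1}).\label{eq-e}
\end{align}
For $0\leq m<\alpha$ we have $\ell_\alpha(m)\leq T_m$, with equality exactly at the maximizers in \eqref{eq-y}.

\begin{lemma}\label{lem-mono}
For all $\alpha\in\cL$, $y_\alpha\geq y_{\alpha-1}$ and $m_\alpha\geq m_{\alpha-1}$.
\end{lemma}
\begin{proof}
The case $\alpha=1$ is clear. Let $\alpha\geq2$. Since $\ell_{\alpha-1}$ equals $T_m$ at $m=m_{\alpha-1}$, we have $e_\alpha(m_{\alpha-1})\leq0$. By \eqref{eq-e}, $y_\alpha\geq y_{\alpha-1}$, so $e_\alpha$ is nondecreasing.

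Suppose $m_\alpha<m_{\alpha-1}$. Then $e_\alpha(m_\alpha)=T_{m_\alpha}-\ell_{\alpha-1}(m_\alpha)\geq0$, and hence $e_\alpha(m_{\alpha-1})\geq0$. This makes $m_{\alpha-1}$ a maximizer in \eqref{eq-y}, contrary to the choice of $m_\alpha$.
\end{proof}

The next lemma is Han's inequality \cite{han} in the conditional form that we need.

\begin{lemma}\label{lem-han}
Let $\sigma$ be a supermodular set function, and let $\cB\subseteq\cV$ with $|\cV|=\alpha+1$ and $|\cB|=m<\alpha$. If $\sigma(\cB)\leq T$ and $\sigma(\cV\setminus\{i\})\geq Z$ for all $i\in\cV\setminus\cB$, then
\[
\sigma(\cV)\geq Z+\frac{Z-T}{\alpha-m}.
\]
\end{lemma}
\begin{proof}
Add the elements of $\cV\setminus\cB$ to $\cB$ one at a time. By supermodularity, adding $i$ increases $\sigma$ by at most $\sigma(\cV)-\sigma(\cV\setminus\{i\})\leq\sigma(\cV)-Z$. Hence $\sigma(\cV)-T\leq(\alpha+1-m)(\sigma(\cV)-Z)$, which is the claim.
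\end{proof}

\begin{theorem}\label{thm-main}
A nonnegative nondecreasing tuple $\bm R$ is achievable if and only if
\begin{equation}\label{eq-main}
R_1+\dots+R_\alpha\geq Z_\alpha\quad\text{for }\alpha=1,\dots,L.
\end{equation}
In that case it is achieved by superposition coding with
\begin{equation}\label{eq-alloc}
r_i^\alpha=\min(R_i,y_\alpha)-\min(R_i,y_{\alpha-1}).
\end{equation}
\end{theorem}
\begin{remark}
View encoder $i$ as a vessel of height $R_i$. Source $\alpha$ occupies the part of every vessel between the levels $y_{\alpha-1}$ and $y_\alpha$. The level rises until the $\alpha$ smallest vessels together hold $H_\alpha$ of this source. The theorem says that if this procedure fails, then so does every code.
\end{remark}
\begin{remark}
For $L=3$ the conditions are $R_1\geq H_1$, $R_1+R_2\geq2H_1+H_2$, and
\begin{multline*}
R_1+R_2+R_3\geq2H_1+H_2+H_3\\
+\max\{H_1+H_2/2,\ 2H_1+H_2-R_1\}.
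\end{multline*}
Their permutations give the ten inequalities of \cite{ryh}.
\end{remark}
\begin{proof}
\emph{i) Achievability.} Assume \eqref{eq-main}. Since $\bm R$ is nondecreasing,
\[
\sum_{i\leq\alpha}\min(R_i,y_\alpha)=\min_{0\leq m\leq\alpha}\{T_m+(\alpha-m)y_\alpha\}=Z_\alpha .
\]
The last equality uses \eqref{eq-y} for $m<\alpha$ and \eqref{eq-main} for $m=\alpha$. Also $Z_\alpha-T_m\leq T_\alpha-T_m\leq(\alpha-m)R_\alpha$, so $y_\alpha\leq R_\alpha$. In particular $y_{\alpha-1}\leq R_\alpha$, and therefore
\[
\sum_{i\leq\alpha}\min(R_i,y_{\alpha-1})=Z_{\alpha-1}+y_{\alpha-1}.
\]
Subtracting gives $\sum_{i\leq\alpha}r_i^\alpha=H_\alpha$. By Lemma~\ref{lem-mono}, $r_i^\alpha$ is nonnegative and nondecreasing in $i$, so \eqref{eq-sup} holds. Finally, $\sum_\alpha r_i^\alpha=\min(R_i,y_L)\leq R_i$.

\emph{ii) Converse.} Take a sequence of codes for $\bm R$ with $\epsilon\to0$ and $n\to\infty$. Pass to a subsequence along which all the bounded quantities
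\[
\tfrac1nH(W_\cU\mid\bm X_1,\dots,\bm X_\alpha),\quad\cU\subseteq\cL,\ 0\leq\alpha\leq L,
\]
converge, and call the limits $h_\alpha(\cU)$. Put $\sigma_\alpha(\cU)=\sum_{i\in\cU}R_i-h_\alpha(\cU)$. Then:
\begin{itemize}
\item[(a)] each $\sigma_\alpha$ is supermodular, and $\sigma_0(\{i\})\geq0$ for all $i$;
\item[(b)] $\sigma_\alpha(\cU)\geq\sigma_{\alpha-1}(\cU)+H_\alpha$ whenever $|\cU|=\alpha$;
\item[(c)] $\sigma_\alpha([m])\leq T_m$ for $0\leq m\leq\alpha$.
\end{itemize}
Here (a) follows from the submodularity of entropy and the rate constraints, and (c) follows from $h_\alpha\geq0$. For (b), Fano's inequality and the independence of the sources give $I(W_\cU;\bm X_\alpha\mid\bm X_1,\dots,\bm X_{\alpha-1})\geq nH_\alpha-o(n)$.

We prove by induction on $\alpha$ that
\begin{equation}\label{eq-inv}
\sigma_\alpha(\cU)\geq Z_\alpha\quad\text{if }|\cU|=\alpha\text{ and }\cU\supseteq[m_{\alpha-1}].
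\end{equation}
For $\alpha=1$ this follows from (a) and (b). Assume it for some $\alpha<L$, and let $|\cV|=\alpha+1$ and $\cV\supseteq\cB=[m_\alpha]$. For $i\in\cV\setminus\cB$, the set $\cV\setminus\{i\}$ contains $[m_{\alpha-1}]$ by Lemma~\ref{lem-mono}, so $\sigma_\alpha(\cV\setminus\{i\})\geq Z_\alpha$. Lemma~\ref{lem-han} and (c) give
\[
\sigma_\alpha(\cV)\geq Z_\alpha+\frac{Z_\alpha-T_{m_\alpha}}{\alpha-m_\alpha}=Z_\alpha+y_\alpha .
\]
By (b) and \eqref{eq-Z}, $\sigma_{\alpha+1}(\cV)\geq Z_{\alpha+1}$, which completes the induction. Taking $\cU=[\alpha]$ in \eqref{eq-inv} and using (c) yields \eqref{eq-main}.
\end{proof}

\section{The Faces of the Rate Region}\label{sec-faces}
Let $\cA=\{\alpha:H_\alpha>0\}$, and assume $\cA\neq\emptyset$. By Theorem~\ref{thm-main}, $\cR=\cR_{\sup}$, so $\cR$ is the Minkowski sum $\sum_{\alpha\in\cA}H_\alpha\cQ_\alpha$. It is an $L$-dimensional polyhedron whose recession cone is the nonnegative orthant.

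For a nonzero $\bl\geq\bm0$, let $F(\bl)$ and $F_\alpha(\bl)$ be the sets on which $\bl\cdot\bm r$ is minimal in $\cR$ and in $\cQ_\alpha$, respectively. The sets $F(\bl)$ are exactly the nonempty proper faces of $\cR$, and
\begin{equation}\label{eq-mink}
F(\bl)=\sum_{\alpha\in\cA}H_\alpha F_\alpha(\bl).
\end{equation}

We study these faces through a change of coordinates. Let $\cS$ be the support of $\bl$, let $\zeta=|\cS|$, and let $\lambda_{\min}=\min_{i\in\cS}\lambda_i$. The function
\[
\psi(t)=\sum_{j\in\cS}\min(1,\lambda_j/t)
\]
is continuous and decreases strictly from $\zeta$ to $0$ on $[\lambda_{\min},\infty)$. Define the \emph{profile} $\bm u\in\mathbb R^\cS$ of $\bl$ by $u_i=\psi(\lambda_i)$. Writing $u_{(1)}\leq\dots\leq u_{(\zeta)}$ for the sorted entries of a vector $\bm u$, let
\[
\cP_\cS=\{\bm u\in\mathbb R^\cS:u_{(j)}>j\text{ for }j<\zeta,\ u_{(\zeta)}=\zeta\}.
\]

\begin{lemma}\label{lem-bij}
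The profile is a bijection from the nonnegative vectors with support $\cS$, taken up to scaling, onto $\cP_\cS$. The vectors in $\cG_L$ correspond to the integer profiles.
\end{lemma}
\begin{proof}
The profile reverses the order of the entries, so it suffices to treat $\cS=[\zeta]$, nonincreasing $\bl$, and nondecreasing $\bm u$. With $\Lambda_j=\sum_{i>j}\lambda_i$, we have
\begin{equation}\label{eq-u}
u_j=j+\Lambda_j/\lambda_j ,
\end{equation}
so $\bm u\in\cP_\cS$. Conversely, given $\bm u$ and $\lambda_\zeta=1$, equation \eqref{eq-u} determines positive numbers $\lambda_{\zeta-1},\dots,\lambda_1$ uniquely. They satisfy $\Lambda_j=(u_{j+1}-j)\lambda_{j+1}$, whence
\[
\frac{\lambda_j}{\lambda_{j+1}}=\frac{u_{j+1}-j}{u_j-j}\geq1 .
\]
Thus $\bl$ is nonincreasing and has profile $\bm u$. The last statement follows from \eqref{eq-theta} with $\theta_j=u_j-j$.
\end{proof}

The value $f_\alpha(\bl)$ is given by \cite[Th.~1]{gy}. The next lemma expresses it through $\psi$ and also identifies all the minimizers. For $\alpha\leq\zeta$, partition $\cS$ into $\cS_<$, $\cS_=$, $\cS_>$ according to whether $u_i$ is less than, equal to, or greater than $\alpha$.

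\begin{lemma}\label{lem-face}
If $\alpha>\zeta$, then $f_\alpha(\bl)=0$. If $\alpha\leq\zeta$, then $f_\alpha(\bl)$ is the unique $t\geq\lambda_{\min}$ with $\psi(t)=\alpha$, and $F_\alpha(\bl)$ consists of the $\bm r\geq\bm0$ for which there is a $w\geq0$ with
\begin{equation}\label{eq-face}
\begin{gathered}
r_i=0\ \ (i\in\cS_<),\qquad r_i\leq w\ \ (i\in\cS_=),\\
r_i=w\ \ (i\in\cS_>),\qquad r_i\geq w\ \ (i\notin\cS),\\
\sum_{i\in\cS_=}r_i+(\alpha-|\cS_<|-|\cS_=|)w=1 .
\end{gathered}
\end{equation}
Moreover, $F(\bl)$ has codimension
\begin{equation}\label{eq-codim}
|\{i\in\cS:u_i\notin\cA\}|+\mathbf 1\{\zeta\in\cA\}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app-face}.
\end{proof}

For an integer vector $\bm u\in\cP_\cS$, put $n_k=|\{i:u_i\leq k\}|$. Then $n_k<k$ for $k<\zeta$, and we may define
\begin{equation}\label{eq-phi}
\phi_\alpha=\prod_{k=\alpha}^{\zeta-1}\Big(1+\frac1{k-n_k}\Big),\qquad\alpha\in[\zeta].
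\end{equation}

\begin{theorem}\label{thm-facets}
The facets of $\cR$ are given, without repetition, by the inequalities $R_i\geq H_1$ for $i\in\cL$, together with
\begin{equation}\label{eq-facet}
\sum_{i\in\cS}\phi_{u_i}R_i\geq\sum_{\alpha=1}^{\zeta}\phi_\alpha H_\alpha
\end{equation}
for all $\cS\subseteq\cL$ with $\zeta=|\cS|\geq2$ and all $\bm u\in\cP_\cS$ whose entries belong to $\cA$.
\end{theorem}
\begin{proof}
If $\zeta=1$, then \eqref{eq-codim} equals $1$, and \eqref{eq-yz} reads $R_i\geq H_1$. Let $\zeta\geq2$. If $\zeta\notin\cA$, the two largest entries of $\bm u$ lie in $(\zeta-1,\zeta]$, which misses $\cA$, so \eqref{eq-codim} is at least $2$. If $\zeta\in\cA$, then \eqref{eq-codim} equals $1$ exactly when all entries of $\bm u$ are in $\cA$. By Lemma~\ref{lem-bij}, different profiles give different facets.

It remains to compute the coefficients. Let $\bm u\in\cP_\cS$ be an integer vector, and set $\lambda_i=\phi_{u_i}$ for $i\in\cS$. We claim that
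\[
\sum_{i:u_i>k}\lambda_i=(k-n_k)\phi_k,\qquad k\in[\zeta].
\]
Both sides vanish for $k=\zeta$. If the claim holds for $k+1$, then the sum for $k$ equals $(k+1-n_k)\phi_{k+1}=(k-n_k)\phi_k$. Since $\phi_k$ decreases to $\phi_\zeta=1$, the claim gives $\psi(\phi_k)=n_k+(k-n_k)=k$. Hence $\bl$ has profile $\bm u$, and $f_k(\bl)=\phi_k$ by Lemma~\ref{lem-face}.
\end{proof}

To count faces we use the enumeration of rational parking functions \cite{alw}: if $a$ and $N$ are coprime positive integers, then exactly $N^{a-1}$ vectors $\bm v\in\mathbb Z_{\geq0}^a$ satisfy $v_{(j)}\leq(j-1)N/a$ for all $j\in[a]$. Let $C_k=\frac1{k+1}\binom{2k}{k}$ denote the Catalan numbers, and let $0^0=1$.

\begin{theorem}\label{thm-count}
Assume that $H_\alpha>0$ for all $\alpha$, and let $N_c$ be the number of faces of $\cR$ of codimension $c$. Then
\begin{equation}\label{eq-fpoly}
\sum_{c=1}^LN_cx^{c-1}=\sum_{\zeta=1}^L\binom L\zeta(\zeta-1+\zeta x)^{\zeta-1}.
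\end{equation}
In particular, the numbers of facets and of facets up to symmetry are
\[
S_L=\sum_{\zeta=1}^L\binom L\zeta(\zeta-1)^{\zeta-1},\qquad S_L^0=\sum_{k=0}^{L-1}C_k .
\]
There are $L^{L-1}$ extreme points. They are given by
\begin{equation}\label{eq-vertex}
R_i=\sum_{\alpha=1}^{a_i}\frac{H_\alpha}{\alpha-|\{j:a_j<\alpha\}|},\qquad i\in\cL,
\end{equation}
where $\bm a\in\cL^L$ has exactly one entry equal to $L$ and satisfies $a_{(j)}\geq j$ for all $j$.
\end{theorem}
\begin{remark}
The usual estimate for $C_k$ gives $S_L^0\sim4^L/(3\sqrt\pi L^{3/2})$. Table~\ref{tab} lists the first values; those of $S_L^0$ for $L\leq5$ agree with the tables in \cite{gy}.
\end{remark}
\begin{proof}
Call a product of integer singletons and intervals $(k,k+1)$, $k\in\mathbb Z$, a \emph{cell}. The set $\cP_\cS$ is a disjoint union of cells. We first show that $F(\bl)=F(\bl')$ if and only if $\bl$ and $\bl'$ have the same support and their profiles lie in the same cell.

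Sufficiency follows from \eqref{eq-mink} and Lemma~\ref{lem-face}; for $\alpha>\zeta$, $F_\alpha(\bl)$ is the set of points of $\cQ_\alpha$ that vanish on $\cS$. For necessity, suppose $F(\bl)=F(\bl')$. The recession cone of this face determines $\cS$. Any point of $F_\alpha(\bl)$ occurs as a summand of a point of $F(\bl)$ in \eqref{eq-mink}, so it also minimizes $\bl'$ on $\cQ_\alpha$. By symmetry $F_\alpha(\bl)=F_\alpha(\bl')$.

Now \eqref{eq-face} has a solution with $w>0$ and $r_i=w/2$ on $\cS_=$. Therefore $\cS_<$ is the set of $i\in\cS$ for which $r_i$ vanishes throughout $F_\alpha(\bl)$. For $\alpha<\zeta$ the set $\cS_>$ is nonempty, and it is the set of $i\in\cS$ for which $r_i=\max_{j\in\cS}r_j$ throughout $F_\alpha(\bl)$. For $\alpha=\zeta$ it is empty. Thus the face determines the position of each $u_i$ relative to each integer, as required.

By \eqref{eq-codim}, a cell of dimension $d$ corresponds to a face of codimension $d+1$. Let $p(x)$ be the sum of $x^d$ over the cells of $\cP_\cS$. For an integer $b\geq2$, a cell of dimension $d$ contains $(b-1)^d$ points of $b^{-1}\mathbb Z^\cS$. Hence $p(b-1)$ is the number of such points in $\cP_\cS$. The substitution $v_i=b(\zeta-u_i)$ turns them into the nonnegative integer vectors with $v_{(1)}=0$ and $v_{(j)}<(j-1)b$ for $2\leq j\leq\zeta$. These conditions are equivalent to
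\[
v_{(j)}\leq(j-1)\frac{\zeta b-1}{\zeta}\quad\text{for all }j\in[\zeta].
\]
Since $\zeta$ and $\zeta b-1$ are coprime, $p(b-1)=(\zeta b-1)^{\zeta-1}$. This holds for all $b\geq2$, so $p(x)=(\zeta-1+\zeta x)^{\zeta-1}$. Summing over $\cS$ proves \eqref{eq-fpoly}. Its constant term is $S_L$ and its leading coefficient is $L^{L-1}$.

Facets up to symmetry correspond to nondecreasing integer profiles on $[\zeta]$. With $v_j=\zeta-u_{\zeta-j}$, these become the integer sequences $0\leq v_1\leq\dots\leq v_{\zeta-1}$ with $v_j\leq j-1$. There are $C_{\zeta-1}$ of them, which gives $S_L^0$.

Finally, an extreme point corresponds to a cell with $\zeta=L$ in which one coordinate equals $L$ and no other is an integer. Putting $a_i=\lfloor u_i\rfloor$ and solving \eqref{eq-face} gives \eqref{eq-vertex}.
\end{proof}

\begin{table}[t]
\centering
\caption{Facets and extreme points for positive entropies.}\label{tab}
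\begin{tabular}{|l||c|c|c|c|c|}\hline
$L$&2&3&4&5&6\\\hline
Facets up to symmetry&2&4&9&23&65\\\hline
Facets&3&10&53&446&5167\\\hline
Extreme points&2&9&64&625&7776\\\hline
\end{tabular}
\end{table}

\begin{remark}
In secure SMDC there are $L-N$ sources. Any $N$ outputs must reveal nothing, and any $N+\alpha$ outputs must determine the first $\alpha$ sources. By \cite{secure,jml}, the rate region is the SMDC region with $H_\alpha=0$ for $\alpha>L-N$. Theorems~\ref{thm-main} and~\ref{thm-facets} therefore apply to it. If all $L-N$ entropies are positive, it has exactly $\sum_{\zeta=1}^{L-N}\binom L\zeta(\zeta-1)^{\zeta-1}$ facets.
\end{remark}

\section{The Complexity of Checking Achievability}\label{sec-alg}
We measure complexity by the depth of an \emph{algebraic computation tree}. Each internal node either performs one of $+,-,\times,/$ on inputs, real constants, and earlier results, or branches on the sign of such a value. Division by zero is not allowed.

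\begin{theorem}\label{thm-alg}
\begin{enumerate}
\item Given the entropies and a sorted rate tuple, achievability can be decided in $O(L)$ operations, and the water levels of an achievable tuple are found at the same time. For an unsorted tuple, $O(L\log L)$ operations suffice.
\item Fix any positive entropies. Every algebraic computation tree that decides the achievability of all nonnegative tuples has depth at least $(L-1)\log_6(L-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Sort the rates if necessary and compute $T_0,\dots,T_L$. Set $m=Z=y=0$, and perform the following steps for $\alpha=1,\dots,L$.
\begin{itemize}
\item[(i)] Replace $Z$ by $Z+y+H_\alpha$. If $Z>T_\alpha$, reject.
\item[(ii)] While $m<\alpha-1$ and $(\alpha-m)R_{m+1}\leq Z-T_m$, increase $m$ by $1$.
\item[(iii)] Set $y=(Z-T_m)/(\alpha-m)$.
\end{itemize}
Accept if no rejection occurs. Since $m$ never decreases, the total work after sorting is $O(L)$.

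By Theorem~\ref{thm-main}, it suffices to show that step (ii) stops at $m_\alpha$. Let $q(m)=(Z_\alpha-T_m)/(\alpha-m)$. For $m<\alpha-1$,
\[
q(m)=\frac{(\alpha-m-1)q(m+1)+R_{m+1}}{\alpha-m}.
\]
If $R_{m+1}\leq q(m)$, then $q(m+1)\geq q(m)$, so $m\neq m_\alpha$. If $R_{m+1}>q(m)$, then $q(m+1)<q(m)<R_{m+2}$. Repeating this shows that $q$ decreases strictly from $m$ onward, so $m_\alpha\leq m$. By induction and Lemma~\ref{lem-mono}, the loop starts at $m_{\alpha-1}\leq m_\alpha$. Hence it stops at $m_\alpha$.

2) We use a degree count, in the tradition of face-counting bounds for polyhedral decision problems \cite{yr}. Let the depth be $d$. Write each computed value as a formal quotient $P/Q$ of polynomials in $\bm R$, without cancellation. After $k$ operations both degrees are at most $2^k$, and $Q$ is nonzero at every input that reaches the node. Thus each branching node tests the sign of a polynomial $PQ$ of degree at most $2^d$. There are at most $3^d$ such nodes. Let $\Pi$ be the product of the tested polynomials that are not identically zero, so that $\deg\Pi\leq6^d$.

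If $\Pi$ were nonzero at a point of a facet, all inputs near that point would follow the same path. This is impossible, because the point has positive coordinates and lies on the boundary of $\cR$. So $\Pi$ vanishes on every facet, and it is divisible by $S_L$ pairwise nonproportional affine forms. By Theorem~\ref{thm-count}, $6^d\geq S_L\geq(L-1)^{L-1}$.
\end{proof}

\begin{remark}
For integer inputs, all denominators in the algorithm divide $\prod_k(k-m_k)\leq L!$. Until rejection, $0\leq y_\alpha\leq R_\alpha$ and $Z_\alpha\leq T_\alpha$. The test is therefore also polynomial in the bit model.
\end{remark}
\begin{remark}
A rejection comes with a violated linear inequality. Suppose it occurs at $\alpha=\zeta$. Take the nondecreasing integer profile on $[\zeta]$ with $n_k=m_k$ for $k<\zeta$. By \eqref{eq-Z}, \eqref{eq-y}, and \eqref{eq-phi},
\[
\phi_{k+1}Z_{k+1}=\phi_kZ_k-(\phi_k-\phi_{k+1})T_{m_k}+\phi_{k+1}H_{k+1}.
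\]
Summing over $k<\zeta$ shows that the left side of \eqref{eq-facet} minus the right side equals $T_\zeta-Z_\zeta<0$.
\end{remark}

\section{Distributed Encoding}\label{sec-dist}
In the model of Xiao \emph{et al.} \cite{xiao}, encoder $i$ observes only its own memoryless source $(X_{i,1},\dots,X_{i,L})$. Write $X_{\cU,\alpha}=(X_{i,\alpha}:i\in\cU)$. The \emph{layers} $X_{\cL,1},\dots,X_{\cL,L}$ are independent, and the components of a layer may be correlated. The decoder with access to $W_\cU$ must recover $\bm X_{\cU,k}$ for all $k\leq|\cU|$. Let $\cR_{\rm d}$ be the set of achievable tuples. SMDC is the case in which the components of each layer coincide.

Let $\cQ_\alpha^{\rm d}$ be the set of $\bm r$ such that
\begin{equation}\label{eq-sw}
\sum_{i\in\cB}r_i\geq H(X_{\cB,\alpha}\mid X_{\cU\setminus\cB,\alpha})
\end{equation}
whenever $\cB\subseteq\cU$ and $|\cU|=\alpha$. Applying Slepian--Wolf coding to each layer separately achieves $\cR_{\rm SW}=\sum_\alpha\cQ^{\rm d}_\alpha$ \cite[Sec.~II-C]{xiao}.

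The source is \emph{entropy-wise symmetric} if $H(X_{\cU,\alpha})$ depends only on $|\cU|$ and $\alpha$. For such sources, and for all sources when $L\leq3$, it is proved in \cite{xiao} that $\cR_{\rm d}=\cR_{\rm SW}$.

For an entropy-wise symmetric source, denote the right side of \eqref{eq-sw} by $D_\alpha(m)$, where $m=|\cB|$. Then $D_\alpha(0)=0$ and $D_\alpha\geq0$. By submodularity, $D_\alpha$ is convex on $\{0,\dots,\alpha\}$. Put $H_\alpha=D_\alpha(\alpha)$, and for a nondecreasing tuple $\bm R$ put
\[
T_m^\alpha=T_m-\sum_{k>\alpha}D_k(m),\qquad0\leq m\leq\alpha .
\]
The subtracted sum is the rate that the $m$ smallest encoders must reserve for later layers.

\begin{theorem}\label{thm-dist}
Let the source be entropy-wise symmetric. Define $Z_\alpha$ and $y_\alpha$ by \eqref{eq-Z} and \eqref{eq-y}, with $T_m^\alpha$ in place of $T_m$. A nonnegative nondecreasing tuple $\bm R$ belongs to $\cR_{\rm d}$ if and only if
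\begin{equation}\label{eq-dist}
T_\alpha^\alpha\geq Z_\alpha\quad\text{for }\alpha=1,\dots,L.
\end{equation}
\end{theorem}
\begin{remark}
Direct evaluation of \eqref{eq-dist} takes $O(L^2)$ operations. This is linear in the number of entropies $D_\alpha(m)$ that specify the problem.
\end{remark}
\begin{proof}
See Appendix~\ref{app-dist}.
\end{proof}

Coding across levels is known to help when the decoding requirements are asymmetric \cite{yeung95,amld}. The next theorem shows that asymmetry of the source alone has the same effect. Together with \cite[Th.~1]{xiao}, it shows that $\cR_{\rm d}=\cR_{\rm SW}$ holds for all sources if and only if $L\leq3$.

\begin{theorem}\label{thm-counter}
For every $L\geq4$ there is a source for which sum rate $9$ is achievable with zero error, while every point of $\cR_{\rm SW}$ has sum rate at least $10$.
\end{theorem}
\begin{proof}
Let $a_1,a_2,b,c,d$ be independent uniform bits. Set
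\begin{align*}
X_{1,L-2}&=(a_1,a_2,b,c),&X_{2,L-2}&=(a_1,a_2),\\
X_{3,L-2}&=(a_1,a_2,b),&X_{4,L-2}&=(a_1,a_2,c),
\end{align*}
and $X_{1,L-1}=X_{2,L-1}=d$. All other components are constant.

Apply \eqref{eq-sw} to layer $L-2$ with $\cB=\{1,2\}$ or $\{3,4\}$ and $\cU=\cB\cup\{5,\dots,L\}$. Each of the two pairs must spend at least $4$ bits on this layer. Apply it to layer $L-1$ with $\cB=\{1\}$, $\cU=\cL\setminus\{2\}$, and with $\cB=\{2\}$, $\cU=\cL\setminus\{1\}$. Encoders $1$ and $2$ must each spend at least $1$ bit on that layer. The sum rate in $\cR_{\rm SW}$ is thus at least $10$.

Now let encoders $5,\dots,L$ send nothing, and let
\begin{align*}
W_1&=(d,\ b\oplus a_2,\ c\oplus a_1),&W_2&=(d\oplus a_1,\ a_2),\\
W_3&=(a_1,\ b),&W_4&=(a_1\oplus a_2,\ c).
\end{align*}
Each encoder uses only its own observations, and $9$ bits are sent. The pairs $\{1,2\}$, $\{1,3\}$, and $\{1,4\}$ recover all five bits. The pair $\{2,3\}$ recovers $a_1,a_2,b,d$; the pair $\{2,4\}$ recovers $a_1,a_2,c,d$; and the pair $\{3,4\}$ recovers $a_1,a_2,b,c$. So any two of the first four outputs determine everything that those two encoders observe. A decoder with a nontrivial demand has at least $L-2$ outputs, hence at least two of the first four. All demands are therefore met.
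\end{proof}

\section{Conclusion and Remarks}\label{sec-concl}
The SMDC rate region has more than exponentially many facets, yet a single water-filling pass decides membership, and its cost matches the lower bound for algebraic computation trees up to a constant factor. The same recursion gives an allocation for every achievable tuple and a violated inequality for every other tuple. Passing from coefficient vectors to profiles reduces the face structure to a count of parking functions.

For distributed encoding, the recursion covers all entropy-wise symmetric sources. We have not determined $\cR_{\rm d}$ for general sources when $L\geq4$. By Theorem~\ref{thm-counter}, any such characterization must allow coding across layers.

\appendices
\section{Proof of Lemma~\ref{lem-face}}\label{app-face}
If $\alpha>\zeta$, the indicator vector of $\cL\setminus\cS$ lies in $\cQ_\alpha$. So $f_\alpha(\bl)=0$, and $F_\alpha(\bl)$ is the set of points of $\cQ_\alpha$ that vanish on $\cS$.

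Let $\alpha\leq\zeta$, let $t\geq\lambda_{\min}$ satisfy $\psi(t)=\alpha$, and put $p_i=\min(1,\lambda_i/t)$. Then $\sum_ip_i=\alpha$. We have $p_i=1$ on $\cS_<\cup\cS_=$, $0<p_i<1$ on $\cS_>$, and $p_i=0$ outside $\cS$. Also $\lambda_i>t$ exactly on $\cS_<$. For all $\bm r\geq\bm0$ and $w\geq0$,
\begin{align}
\bl\cdot\bm r&=t\,\bm p\cdot\bm r+\sum_{i\in\cS_<}(\lambda_i-t)r_i\geq t\,\bm p\cdot\bm r,\label{eq-a1}\\
\bm p\cdot\bm r&=\alpha w+\sum_ip_i(r_i-w)\geq\alpha w-\sum_i(w-r_i)^+.\label{eq-a2}
\end{align}
The right side of \eqref{eq-a2} is at most the sum of any $\alpha$ entries of $\bm r$. It equals the sum of the $\alpha$ smallest entries when $w=r_{(\alpha)}$. Hence $\bl\cdot\bm r\geq t$ on $\cQ_\alpha$.

Equality forces equality in \eqref{eq-a1} and \eqref{eq-a2} for $w=r_{(\alpha)}$, together with $\bm p\cdot\bm r=1$. These are the conditions \eqref{eq-face}, because
\[
\kappa:=\alpha-|\cS_<|-|\cS_=|=\sum_{i\in\cS_>}p_i .
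\]
Conversely, under \eqref{eq-face} both sides of \eqref{eq-a2} equal $1$, so $\bm r\in\cQ_\alpha$ and $\bl\cdot\bm r=t$.

Since $u_{(\zeta)}=\zeta\geq\alpha$, the set $\cS_=\cup\cS_>$ is nonempty. We can therefore solve \eqref{eq-face} by taking $w=(|\cS_=|/2+\kappa)^{-1}$, $r_i=w/2$ on $\cS_=$, and $r_i=2w$ outside $\cS$. This proves the statements about $f_\alpha$ and $F_\alpha$.

At this solution, all the inequalities on $\cS_=$ and outside $\cS$ are strict. So the linear space parallel to $F_\alpha(\bl)$ is $V_\alpha\oplus\mathbb R^{\cL\setminus\cS}$, where $V_\alpha\subseteq\mathbb R^\cS$ is as follows.
\begin{itemize}
\item If $\alpha<\zeta$, then $\kappa>0$. The coordinates in $\cS_=$ are free and determine $w$, so $\dim V_\alpha=|\cS_=|$.
\item If $\alpha=\zeta$, then $\cS_>=\emptyset$ and $\kappa=0$. The coordinates in $\cS_=$ have a fixed sum, so $\dim V_\alpha=|\cS_=|-1$.
\end{itemize}
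For $\alpha>\zeta$ the same description holds with $V_\alpha=\{\bm0\}$.

A vector in $V_\alpha$ vanishes where $u_i<\alpha$, and it is determined by its coordinates with $u_i=\alpha$. It follows that the sum of the spaces $V_\alpha$ is direct. Indeed, in a vanishing sum, the nonzero term of smallest index $\alpha$ would have to vanish where $u_i=\alpha$, and hence everywhere. By \eqref{eq-mink},
\[
\dim F(\bl)=L-\zeta+|\{i\in\cS:u_i\in\cA\}|-\mathbf 1\{\zeta\in\cA\},
\]
which is equivalent to \eqref{eq-codim}.\hfill$\square$

\section{Proof of Theorem~\ref{thm-dist}}\label{app-dist}
Define $m_\alpha$, $\ell_\alpha$, and $e_\alpha$ as in Section~\ref{sec-wf}, using the modified recursion. For $0\leq m\leq\alpha$, let
\[
G_\alpha(m)=T_m^\alpha-\ell_\alpha(m),\qquad\Delta_\alpha(m)=D_\alpha(m)-e_\alpha(m).
\]
Then $G_\alpha(m)\geq0$ for $m<\alpha$, and $m_\alpha$ is the largest zero of $G_\alpha$ in that range. Also $G_0(0)=0$, and \eqref{eq-dist} says that $G_\alpha(\alpha)\geq0$. The function $\Delta_\alpha$ is convex, $\Delta_\alpha(\alpha)=0$, and
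\begin{equation}\label{eq-G}
G_\alpha(m)=G_{\alpha-1}(m)+\Delta_\alpha(m)\quad\text{for }m<\alpha .
\end{equation}

We first show that $m_\alpha\geq m_{\alpha-1}$. Otherwise $m_\alpha<m_{\alpha-1}<\alpha-1$, and \eqref{eq-G} gives $\Delta_\alpha(m_\alpha)=-G_{\alpha-1}(m_\alpha)\leq0$. By convexity $\Delta_\alpha(m_{\alpha-1})\leq0$. Then $G_\alpha(m_{\alpha-1})=0$, contrary to the choice of $m_\alpha$.

\emph{i) Converse.} Define $h_\alpha$ and $\sigma_\alpha$ as in the proof of Theorem~\ref{thm-main}, conditioning on the first $\alpha$ layers. Property (a) is unchanged. Property (b) holds because $W_\cU$ determines $\bm X_{\cU,\alpha}$ with vanishing error when $|\cU|=\alpha$, and this block has entropy $nH_\alpha$ and is independent of the earlier layers. We claim that (c) improves to
\begin{equation}\label{eq-c}
\sigma_\alpha([m])\leq T_m^\alpha\quad\text{for }0\leq m\leq\alpha .
\end{equation}

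Let $\cB=[m]$. For $\alpha<k\leq L$, let $\bm Y_k$ consist of the layers $1,\dots,k-1$ and everything observed by the encoders $m+1,\dots,k$. Let $\bm Y_{L+1}$ consist of all the sources. Then $\bm Y_{k+1}$ contains $\bm Y_k$ and $\bm X_{\cB,k}$. Since $(W_\cB,\bm Y_k)$ determines $W_{[k]}$, Fano's inequality gives $H(\bm X_{\cB,k}\mid W_\cB,\bm Y_k)=o(n)$. The independence of the layers gives $H(\bm X_{\cB,k}\mid\bm Y_k)=nD_k(m)$. Therefore
\begin{align*}
H(W_\cB\mid\bm Y_k)-H(W_\cB\mid\bm Y_{k+1})&\geq I(W_\cB;\bm X_{\cB,k}\mid\bm Y_k)\\
&\geq nD_k(m)-o(n).
\end{align*}
Sum over $k>\alpha$, and note that $\bm Y_{\alpha+1}$ contains the first $\alpha$ layers. This gives $h_\alpha(\cB)\geq\sum_{k>\alpha}D_k(m)$, which is \eqref{eq-c}.

The induction that proves \eqref{eq-inv} used only (a), (b), (c), and the monotonicity of $m_\alpha$. With \eqref{eq-c} in place of (c), it gives $T_\alpha^\alpha\geq\sigma_\alpha([\alpha])\geq Z_\alpha$.

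\emph{ii) Achievability.} Assume \eqref{eq-dist}, so that $G_\alpha\geq0$ on $\{0,\dots,\alpha\}$ for every $\alpha$. By \eqref{eq-G},
\begin{align*}
\Delta_\alpha(m_{\alpha-1})&=G_\alpha(m_{\alpha-1})\geq0,\\
\Delta_\alpha(m_\alpha)&=-G_{\alpha-1}(m_\alpha)\leq0 .
\end{align*}
Convexity and $\Delta_\alpha(\alpha)=0$ then give $\Delta_\alpha(m)\geq0$ for $m\leq m_{\alpha-1}$, and $\Delta_\alpha(m)\leq0$ for $m_\alpha\leq m\leq\alpha$. Define
\[
t_\alpha(m)=\begin{cases}\max\{D_\alpha(m),e_\alpha(m)\},&0\leq m\leq\alpha,\\e_\alpha(m),&\alpha<m\leq L.\end{cases}
\]
Thus
\begin{equation}\label{eq-t}
t_\alpha(m)=\begin{cases}D_\alpha(m),&m\leq m_{\alpha-1},\\e_\alpha(m),&m\geq m_\alpha.\end{cases}
\end{equation}
The function $t_\alpha$ is convex on $\{0,\dots,\alpha\}$ and affine on $\{\alpha-1,\dots,L\}$, so it is convex. Also $t_\alpha(0)=0\leq t_\alpha(1)$. Hence $r_i^\alpha=t_\alpha(i)-t_\alpha(i-1)$ is nonnegative and nondecreasing in $i$. Any $m\leq\alpha$ of these numbers sum to at least $t_\alpha(m)\geq D_\alpha(m)$. Therefore $\bm r^\alpha\in\cQ_\alpha^{\rm d}$, and $\bm v=\sum_\alpha\bm r^\alpha\in\cR_{\rm SW}$.

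Fix $m\in\cL$, and let $\alpha\in\cL$ be the largest index with $m_{\alpha-1}\leq m$. Then $m\leq\alpha$, because either $\alpha=L$ or $m<m_\alpha$. By \eqref{eq-t}, $t_k(m)=e_k(m)$ for $k<\alpha$, and $t_k(m)=D_k(m)$ for $k>\alpha$. Hence
\[
\sum_{i\leq m}v_i=\ell_{\alpha-1}(m)+t_\alpha(m)+\sum_{k>\alpha}D_k(m).
\]
If $t_\alpha(m)=e_\alpha(m)$, this equals $T_m-G_\alpha(m)$. Otherwise $m<\alpha$ and $t_\alpha(m)=D_\alpha(m)$, and it equals $T_m-G_{\alpha-1}(m)$. In both cases $\sum_{i\leq m}v_i\leq T_m$.

Finally, let $\bl\geq\bm0$, and let $\bl^\downarrow$ be its nonincreasing rearrangement. The rearrangement inequality, summation by parts, and the symmetry of $\cR_{\rm SW}$ give
\[
\bl\cdot\bm R\geq\bl^\downarrow\cdot\bm R\geq\bl^\downarrow\cdot\bm v\geq\min_{\bm x\in\cR_{\rm SW}}\bl\cdot\bm x .
\]
Since $\cR_{\rm SW}$ is a polyhedron closed under the addition of nonnegative vectors, $\bm R\in\cR_{\rm SW}\subseteq\cR_{\rm d}$.\hfill$\square$

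\end{document}
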